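\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\und}{\underline}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}
\newcommand{\sfs}{\mathsf s}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
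\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ssp}{sp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Potts models in the continuum.\\ The sharp rate of decay in the restricted ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the restricted ensembles of the continuum Potts model with a Kac potential of range $\ga^{-1}$. De Masi, Merola, Presutti and Vignaud proved that the influence of the boundary conditions decays exponentially on a scale $\ga^{-1-\alpha_+}$, $\alpha_+>0$. We find the true scale and its constant. Let $m$ be the distance from the real space to the nearest pole of the mean field structure factor. For any $\ka<m$ and $\ga$ small, the influence on a region $\Delta$ of boundary conditions at distance $r$ is at most $C|\Delta|^{1/2}e^{-\ka\ga r}$, with $C$ independent of $\ga$. This is false for any $\ka>m$: when the polymer weights are periodic, the correlation length is $(1+o(1))/(m\ga)$. We also prove strong mixing at a rate of order $\ga$. The results hold around every non degenerate local minimizer of the mean field free energy.
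\end{abstract}

\tableofcontents

\section{Introduction}

The continuum Potts model describes point particles in $\mathbb R^d$, each carrying one of $S$ spins, whose only interaction is a repulsion between unequal spins. Ordered phases were constructed by Ruelle \cite{Ru} for $S=2$ and by Georgii and H\"aggstr\"om \cite{GH} in general. In mean field, for $S\ge3$, the $S$ ordered phases coexist with a disordered one along a curve of the phase diagram \cite{GMRZ}. De Masi, Merola, Presutti and Vignaud \cite{DMPV1,DMPV2} showed that this coexistence persists, when $\ga$ is small, for the energy
\begin{equation}\label{energy}
H_\la(q)=\frac12\sum_{i\ne j}V_\ga(r_i-r_j)\one_{s_i\ne s_j}-\la n,\qquad V_\ga(r)=\ga^dV(\ga r),\quad V=J*J .
\end{equation}
Here $q=(r_i,s_i)_{i\le n}$, and $J$ is a smooth, even probability density which vanishes for $|r|>1/2$.

Their proof rests on the restricted ensembles, where all the local densities are forced to stay near a mean field phase and the excursions are recorded by a gas of polymers. For the related model of Lebowitz, Mazel and Presutti, such ensembles have been controlled with the Dobrushin uniqueness condition \cite{LMP,PT}. That condition is not available for the Potts model. Theorem 3.1 of \cite{DMPV1} replaces it by a finite size condition in the sense of \cite{DS}, verified on cubes of side $\ell_+\sim\ga^{-1-\alpha_+}$. It bounds the influence of the boundary of $\La$ on a set $\Delta$ by
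\begin{equation}\label{old}
c_1\exp\{-c_2\dist(\Delta,\La^c)/\ell_+\}.
\end{equation}
The last step of the proof makes $c_1$ proportional to $|\Delta|$. The errors in the finite size condition are powers of $\ga$, so $c_2$ can gain at most a logarithm. The resulting decay length exceeds the interaction range by a diverging factor.

Our purpose is to determine the decay length. Linearizing the mean field equation suggests the value $1/(m\ga)$, with the explicit mass $m$ defined in \eqref{mass}. We prove that this is correct.

\begin{thm}\label{thm:intro}
In each restricted ensemble, \eqref{old} can be replaced by $C|\Delta|^{1/2}e^{-\ka\ga\dist(\Delta,\La^c)}$ for any $\ka<m$ and $\ga$ small enough. If the polymer weights are periodic, the correlation length $\xi_\ga$ satisfies $\ga\xi_\ga\to1/m$ as $\ga\to0$.
\end{thm}

The precise statements are Theorems \ref{thm:main}--\ref{thm:OZ}. They include strong mixing, and they also cover metastable mean field phases. The correlation length is defined at fixed $\ga$, before taking $\ga\to0$.

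Our starting point is the Bochner identity for birth and death dynamics of Kondratiev and Lytvynov \cite{KL} and of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. Kondratiev, Kuna and Ohlerich \cite{KKO} observed that it turns positive definiteness into a spectral gap. G\"obel et al.\ \cite{GJ} and Chan Yoon Jun \cite{Ju} have recently deduced exponential decay from this gap, for repulsive pair potentials below a spectral threshold of the activity. Those results involve neither density constraints nor polymers, and do not identify the rate. For real valued lattice spins with a nearly quadratic Hamiltonian, correlations were studied by Helffer and Sj\"ostrand \cite{HS}, and their asymptotics by Bach, Jecko and Sj\"ostrand \cite{BJS}. We also borrow the exponential conjugation of Combes and Thomas \cite{CT}, an iteration over shells in the spirit of Simon's inequality \cite{Si}, and the principle that the one particle irreducible part of a correlation decays faster than the correlation itself, as in \cite{Sp}.

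Two difficulties are specific to our problem. The density constraints may be active near the boundary, where the system is then not close to the Gaussian field of the bulk. Moreover the nearest pole need not be purely imaginary, and then positivity of a conjugated quadratic form need not give the right rate. We therefore use the Bochner identity only to get a Poincar\'e inequality. The rate comes from a linear equation for covariances which remains valid in the boundary layer.

\part{Model and main results}

\section{Mean field}

We fix $d\ge2$, $S\ge2$, $\beta>0$, $\la_0\in\mathbb R$, and a critical point $\rho\in(0,\infty)^S$ of
\[
F^{\rm mf}(\rho)=\frac12\sum_{s\ne s'}\rho_s\rho_{s'}+\frac1\beta\sum_s\rho_s(\log\rho_s-1)-\la_0\sum_s\rho_s .
\]
Thus
\begin{equation}\label{mfeq}
\log\rho_s=-\beta\Big(\sum_{s'\ne s}\rho_{s'}-\la_0\Big).
\end{equation}
We assume that the Hessian of $F^{\rm mf}$ at $\rho$ is positive definite. Equivalently, all the eigenvalues $\omega$ of the matrix
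\[
\mathsf E(s,s')=\beta\sqrt{\rho_s\rho_{s'}}\;\one_{s\ne s'}
\]
are larger than $-1$. The $S+1$ coexisting minimizers considered in \cite[Section 2]{DMPV1} have this property.

Let $\hat V(z)=\int V(r)e^{iz\cdot r}dr$ for $z\in\mathbb C^d$. For $t\in[0,1]$, the interpolation parameter of Subsection \ref{ss:DLR}, we define
\begin{equation}\label{mass}
\begin{aligned}
m&=\inf\{|\im z|:\ 1+t\omega\hat V(z)=0\text{ for some eigenvalue }\omega\},\\
m_0&=\inf\{|\im z|:\ 1+t\omega\re\hat V(z)\le0\text{ for some eigenvalue }\omega\}.
\end{aligned}
\end{equation}
For real $p$ and $\eta$ we have $\hat V(p)=\hat J(p)^2\in[0,1]$ and $|\hat V(p+i\eta)-\hat V(p)|\le e^{|\eta|}-1$. Hence $0<m_0\le m$, with a lower bound independent of $t$. The matrix $\mathsf E$ has trace zero, so it has a negative eigenvalue. Since $\hat V(i\eta)\to\infty$ as $|\eta|\to\infty$, $m$ is finite when $t>0$.

\section{Restricted ensembles}

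The setting is that of \cite[Section 3]{DMPV1}.

\subsection{Geometrical notions}

Let $\mathcal D^{(\ell)}$ be the partition of $\mathbb R^d$ into half open cubes with corners in $\ell\mathbb Z^d$. The scales and the accuracy are
\[
\ell_\pm=\ga^{-(1\pm\alpha_\pm)}(1+o(1)),\qquad\zeta=\ga^a,\qquad0<a<\alpha_-<\alpha_+\le\tfrac15,
\]
with $\ga\ell_+$ and $(\ga\ell_-)^{-1}$ integers. These conditions are weaker than those in \cite{DMPV1}. Given a constant $c_{\rm pol}>0$, we write
\[
v=\ell_-^d,\qquad\delta=\ga\ell_-,\qquad\tau=c_{\rm pol}\zeta^2v .
\]
Then each of
\begin{equation}\label{scales}
\delta/\zeta,\qquad\ga^{1/2}/\zeta,\qquad(\zeta^4v)^{-1},\qquad\ga\ell_+/\tau,\qquad(\ell_+/\ell_-)^d/\tau
\end{equation}
vanishes like a positive power of $\ga$.

The cubes of $\mathcal D^{(\ell_+)}$ are called \emph{blocks}. Two sets \emph{touch} if their closures meet. If $X$ is a union of blocks, $N_X$ is their number, $\hat X$ is the union of the blocks which touch $X$, and $X^\circ$ is the union of the blocks which do not touch $X^c$.

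\subsection{Local equilibrium}

A \emph{site} is a set $i=Q\times\{s_i\}$ with $Q\in\mathcal D^{(\ell_-)}$ and $s_i$ a spin. We call $r_i$ the corner of $Q$ and $n_i(q)$ the number of particles of $q$ in $i$, and we put
\[
\rho_i=\rho_{s_i},\qquad\dd(i,j)=\ga|r_i-r_j| .
\]
A union of cubes of $\mathcal D^{(\ell_-)}$ is identified with the set of its sites. For a set $\La$ of sites, $\cX_\La$ is the set of configurations in $\La$ such that
\[
|n_i-\rho_iv|\le\zeta v\quad\text{for all }i\in\La .
\]
The allowed values of $n_i$ form an interval of integers $[n_i^-,n_i^+]$. We write $\cX$ when $\La$ is the whole space.

\subsection{Polymer configurations}

A polymer $\Ga$ consists of a bounded connected union of blocks $\ssp(\Ga)$ and a $\mathcal D^{(\ell_-)}$-measurable function on it with values in $\{0,\dots,S+1\}$. We write $N_\Ga$ and $\hat\Ga$ for $N_{\ssp(\Ga)}$ and $\widehat{\ssp(\Ga)}$. The weight $w(\Ga;q)$ is measurable, depends only on $q\cap\hat\Ga$, and satisfies
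\begin{equation}\label{peierls}
0\le w(\Ga;q)\le e^{-\tau N_\Ga}.
\end{equation}
We set it equal to $0$ if $q$ violates the density constraint in $\hat\Ga$. A polymer configuration $\und\Ga$ is a family of polymers no two of which touch, and $w(\und\Ga;q)$ is the product of their weights.

The weights are \emph{periodic} if they are invariant under joint translations of $\Ga$ and $q$ by $\ell_+\mathbb Z^d$. This is the case for $w\equiv0$ and for the contour weights of \cite{DMPV2}.

\subsection{The interpolated Hamiltonian and the DLR measures}\label{ss:DLR}

Let $t\in[0,1]$ and $|\la-\la_0|\le c\ga^{1/2}$. For $q$ in a bounded union of blocks $\La$ and $\bar q\in\cX_{\La^c}$, set
\[
H_{\La,t}(q|\bar q)=tH_{\La,\la}(q|\bar q)+(1-t)\sum_{(r,s)\in q}\Big(\sum_{s'\ne s}\rho_{s'}-\la_0\Big),
\]
where $H_{\La,\la}(q|\bar q)$ is $H_\la(q)$ plus the interaction between $q$ and $\bar q$. Let $\nu_\La$ be the Lebesgue--Poisson measure of unit intensity for each spin. For a bounded union of blocks $P$, we consider the probability
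\begin{equation}\label{gibbs}
dG_{\La,P}(q,\und\Ga|\bar q)\propto\one_{q\in\cX_\La}\,\one_{\ssp(\und\Ga)\subset P}\;w(\und\Ga;q+\bar q)\,e^{-\beta H_{\La,t}(q|\bar q)}\,d\nu_\La(q).
\end{equation}
The finite volume Gibbs measure is $G_\La=G_{\La,\La^\circ}$.

A probability on pairs $(q,\und\Ga)$, $q\in\cX$, is a \emph{DLR measure} if it has the following two properties.
\begin{itemize}
\item Distinct polymers $\Ga_1,\dots,\Ga_n$ are all present with probability at most $e^{-\tau\sum_jN_{\Ga_j}}$.
\item For each bounded union of blocks $\La$, given the particles and the traces of the polymers in $\La^c$, the conditional density is proportional to $e^{-\beta H_{\La,t}}$ times the weights of the polymers touching $\La$.
\end{itemize}
In \cite{DMPV1} the product of weights is written over the polymers which intersect $\La$. Consistency requires including the adjacent ones, whose weights depend on $q\cap\La$. Our proof of uniqueness applies with either convention.

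\subsection{Main results}

The \emph{view} of $(q,\und\Ga)$ from $\Delta$ consists of the polymers $\Ga\in\und\Ga$ which touch $\Delta$, together with the particles in $\Delta$ and in the corresponding sets $\hat\Ga$. Two configurations \emph{agree in $\Delta$} if they have the same view.

\begin{thm}\label{thm:main}
Let $0<\ka<m$ and $0<\ka_0<m_0$. There are $C$ and $\ga^*>0$ such that the following holds for all $\ga\le\ga^*$ and all weights satisfying \eqref{peierls}. There is a unique DLR measure. Moreover let $\La\subset\La'$ be bounded unions of blocks, let $\Delta\subset\La$ be $\mathcal D^{(\ga^{-1})}$-measurable, and let $\bar q'\in\cX_{\La^c}$, $\bar q''\in\cX_{\La'^c}$.
\begin{itemize}
\item[(i)] There is a coupling of $G_\La(\cdot|\bar q')$ and $G_{\La'}(\cdot|\bar q'')$ under which the two configurations agree in $\Delta$ with probability at least
\begin{equation}\label{new}
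1-C\zeta|\Delta|^{1/2}e^{-\ka\ga\dist(\Delta,\La^c)} .
\end{equation}
The second measure may be replaced by the DLR measure.
\item[(ii)] If $\La'=\La$ and $\bar q'$, $\bar q''$ coincide outside a set $Y\subset\La^c$, there is a coupling for which this probability is at least
\[
1-C\zeta|\Delta|^{1/2}e^{-\ka_0\ga\dist(\Delta,Y)} .
\]
\end{itemize}
The constants are uniform for $t$ in any compact set on which $\ka<m$ and $\ka_0<m_0$.
\end{thm}

With the covariance taken in the DLR measure, let
\[
\sG_{ij}=v^{-1}\Cov(n_i,n_j),\qquad m_\ga=\sup\Big\{\ka:\ \sup_{i,j}e^{\ka\dd(i,j)}|\sG_{ij}|<\infty\Big\}.
\]
The correlation length is $\xi_\ga=1/(\ga m_\ga)$.

\begin{thm}\label{thm:sharp}
Let $t>0$. For periodic weights, $\lim_{\ga\to0}m_\ga=m$. In particular, if $\ka>m$ and $\ga$ is small, then \eqref{new} fails for $w\equiv0$, even if $C$ is allowed to depend on $\ga$.
\end{thm}

The proof goes through the direct correlation function. We introduce the matrices
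\begin{equation}\label{matrices}
W_{ij}=\beta tV_\ga(r_i-r_j)\one_{s_i\ne s_j},\qquad\sV=vW,\qquad\sA=\rho^{-1}+\sV,
\end{equation}
with $\rho$ regarded as a diagonal matrix, and the submultiplicative norms
\[
\tn{\mathsf B}_\ka=\sup_i\sum_je^{\ka\dd(i,j)}|\mathsf B_{ij}| .
\]

\begin{thm}\label{thm:OZ}
Let $0<\ka<2m$. For $\ga$ small, $\tn{\sG}_0\le C$ and $\sG$ is invertible. Moreover $\tn{\sG^{-1}-\sA}_\ka\to0$ as $\ga\to0$, uniformly over the weights satisfying \eqref{peierls}.
\end{thm}

Periodicity is used only for the inequality $\limsup m_\ga\le m$. We do not know whether the rate $m_0$ in (ii) is optimal when $m_0<m$. All the statements concern the restricted ensembles; we do not discuss their transfer to the unrestricted Gibbs states.

\part{Linear response and exponential decay}

\section{A Poincar\'e inequality}

\subsection{General notation for Part II}

We write $x=(r,s)$, and $dx$ for the product of Lebesgue and counting measure. A function of sites is also a function of $x$, so that $\rho_x$, $W_{xy}$ and $\dd(x,y)$ are defined. The norm $\|\cdot\|$ is that of $L^2(dx)$. Thus $\|\mathsf u\|^2=v\sum_i\mathsf u_i^2$ for functions of sites.

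We fix a number $M$, as large as needed in terms of the rates under consideration, and put
\[
k_{xy}=\ga^de^{-(M+1)\dd(x,y)} .
\]
Constants $C,c$ may depend on $M$ and on the rates. They do not depend on $\ga$, regions, configurations, weights or test functions. The terms $o(1)$ vanish as $\ga\to0$ with the same uniformity, and $\ga$ is always small enough.

Let $\La$ be a finite set of sites and $\La^c$ the set of all the other sites. We set
\[
\phi_i=n_i/v,\qquad\sigma_i=(\phi_i-\rho_i)/\zeta\qquad(i\in\La),
\]
both being $0$ outside $\La$, and $D_xf(q)=f(q+x)-f(q)$. We also fix numbers $\eps_\ga\to0$.

\begin{defin}\label{def:class}
Let $\cH$ be a measurable function of the finite configurations in $\La$, bounded when the number of particles is bounded, and let $b_x=e^{-D_x\cH}$. We say that $\cH$ is \emph{near mean field} if, for all $q\in\cX_\La$ and $x,y\in\La$,
\begin{align}
\big|\log(b_x/\rho_x)+\zeta(\sV\sigma)_x\big|&\le\eps_\ga\zeta+\zeta\sum_{j\notin\La}\sV_{xj},\label{H1}\\
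|D_xD_y\cH-W_{xy}|&\le\eps_\ga k_{xy}.\label{H2}
\end{align}
\end{defin}

Throughout Part II, $\cH$ is near mean field and $\mu\propto\one_{\cX_\La}e^{-\cH}\nu_\La$. We show in Section \ref{sec:coupling} that the particle marginal of \eqref{gibbs} has this form.

For $B\subset\La$, the symbols $\mu_B$, $\Var_B$, $\Cov_B$ refer to conditioning on the particles outside $B$. The class in Definition \ref{def:class} is closed under this conditioning and under convex combinations of Hamiltonians. Hence every result for $\mu$ also applies to $\mu_B$. From \eqref{H1} and \eqref{H2},
\begin{equation}\label{Db}
b_x=\rho_x(1+O(\zeta)),\qquad D_xb_y=-\rho_yW_{xy}+o(1)k_{xy},\qquad0\le W_{xy}\le Ck_{xy}.
\end{equation}

Let $\chi_i^+=\one_{n_i<n_i^+}$ and $\chi_i^-=\one_{n_i>n_i^-}$, and define
\[
\nabla_xf=\chi_x^+D_xf,\qquad\cE_i(f)=\mu\Big(\int_ib_x(\nabla_xf)^2dx\Big),\qquad\cE(f)=\sum_{i\in\La}\cE_i(f).
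\]
The definition of $\nu_\La$ gives the integration by parts formula
\begin{equation}\label{GNZ}
\mu\Big(\sum_{x\in q}\chi_x^-(q)\,\Psi(x,q-x)\Big)=\mu\Big(\int_\La\chi_x^+b_x\Psi(x,q)\,dx\Big).
\end{equation}

\subsection{The Bochner identity with constraints}

\begin{thm}\label{thm:P}
For all $f\in L^2(\mu)$, $\Var(f)\le C\cE(f)$. If $\La$ is a single site, $C$ can be taken equal to $1+o(1)$.
\end{thm}

\begin{proof}
Write $F_x=\nabla_xf$ and $\mathcal Lf=T^--T^+$, where
\[
T^+=\int b_xF_x\,dx,\qquad T^-=\sum_{x\in q}\chi_x^-F_x(q-x).
\]
The operator $\mathcal L$ generates, up to a sign, a jump process with bounded rates. By \eqref{GNZ} it is self-adjoint and $\mu(f\mathcal Lf)=\cE(f)$. Its kernel consists of the constants, since particles can be added, removed and replaced one at a time inside $\cX_\La$. It is therefore enough to bound $\mu((\mathcal Lf)^2)$ from below by a multiple of $\cE(f)$.

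\smallskip\noindent\emph{The identity.} Put
\[
b_{xy}=\one_{q+x+y\in\cX_\La}\,b_xb_ye^{-D_xD_y\cH},\qquad\langle\Psi\rangle=\mu\Big(\iint b_{xy}\Psi\,dx\,dy\Big).
\]
By \eqref{GNZ}, $\mu(T^+T^-)=\langle F_y(q)F_x(q+y)\rangle$. In $\mu((T^-)^2)$, the pairs of distinct particles $x,y$ with $q-x-y\in\cX_\La$ contribute $\langle F_x(q+y)F_y(q+x)\rangle$. The remaining pairs contribute
\[
\sum_i\mu\Big(\one_{n_i\ge n_i^-+2}\sum_{x\in q\cap i}F_x(q-x)^2+\one_{n_i=n_i^-+1}\Big[\sum_{x\in q\cap i}F_x(q-x)\Big]^2\Big).
\]
This is at least $\cE(f)-\sum_ig_i(n_i^-)^2$, where
\[
g_i(n)^2=\mu\Big(\one_{n_i=n}\int_ib_xF_x^2\,dx\Big).
\]
We add and subtract $\langle F_xF_y\rangle$ in $\mu((T^+)^2)$ and complete the square. With $\mathcal S=\langle(D_xD_yf)^2\rangle$ we get
\begin{equation}\label{bochner}
\mu((\mathcal Lf)^2)\ge\mathcal S+\cE(f)+\mu\Big(\iint(b_xb_y-b_{xy})F_xF_y\Big)-\sum_ig_i(n_i^-)^2 .
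\end{equation}

\smallskip\noindent\emph{The interaction and the upper constraint.} Let $\Phi_x=b_xF_x$. The double integral in \eqref{bochner} equals
\[
\iint\Phi_x\Phi_y(1-e^{-D_xD_y\cH})+\sum_i\one_{n_i=n_i^+-1}\int_i\int_i\Phi_x\Phi_y\,e^{-D_xD_y\cH}.
\]
In the last sum $e^{-D_xD_y\cH}=1+O(\ga^d)$. The constant $1$ gives a square, so the sum is at least $-C\delta^d\|\Phi\|^2$. By \eqref{H2} and Schur's test, the first term is $\iint\Phi_xW_{xy}\Phi_y+o(1)\|\Phi\|^2$.

The kernel $W$ acts as $\sV$ on functions of sites and annihilates their orthogonal complement. By Lemma \ref{lem:op}(a), the second and third terms in \eqref{bochner} thus add up to at least $(c_*-o(1))\cE(f)$. For a single site $W=0$, and $c_*$ may be replaced by $1$.

\smallskip\noindent\emph{The lower constraint.} For $n_i^-\le n\le n_i^+-2$ consider the measure $\one_{n_i=n}\one_{x,y\in i}\,b_{xy}\,dx\,dy\,d\mu$. In this measure the squared $L^2$ norm of $F_x(q)$ is $(1+o(1))\rho_iv\,g_i(n)^2$. By \eqref{GNZ}, that of $F_x(q+y)$ is $(n+1)g_i(n+1)^2$. Let $e_i(n)$ be the norm of their difference $D_xD_yf$. Then $\sum_{i,n}e_i(n)^2\le\mathcal S$ and
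\[
g_i(n)\le(1+o(1))\,g_i(n+1)+Cv^{-1/2}e_i(n).
\]
Fix an integer $K$. Iterating $j\le K$ times, squaring, and averaging over $j$, we obtain
\[
\sum_ig_i(n_i^-)^2\le\frac8K\,\cE(f)+\frac{CK}v\,\mathcal S .
\]
The last term is absorbed by $\mathcal S$ in \eqref{bochner}. Since $K$ is arbitrary, the theorem follows.
\end{proof}

We record two consequences. First, let $(h_y)$ be a family of functions with $\mu((\nabla_xh_y)^2)^{1/2}\le K(x,y)$. Apply Theorem \ref{thm:P} to $\int\mathsf c_yh_y\,dy$ and take the supremum over $\|\mathsf c\|=1$. This gives
\begin{equation}\label{dual}
\|\Cov(f,h_\cdot)\|\le C\|K\|_{\rm op}\Var(f)^{1/2},\qquad\text{in particular}\quad\|\Cov(f,\phi_\cdot)\|\le C\Var(f)^{1/2}.
\end{equation}
Second, let $\xi=v^{-1/2}(n_i-\mu(n_i))$. Applying Theorem \ref{thm:P} to $\xi$ and then to $\xi^2$, we find
\begin{equation}\label{moments}
\mu(\xi^2)+\mu(\xi^4)\le C .
\end{equation}

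\section{Linear response}

\subsection{The constraint in the bulk}

Let $z_i=\int_ib_x\,dx$. For any function $\varphi$ on the integers, \eqref{GNZ} gives
\begin{equation}\label{GNZ1}
\mu\big(\chi_i^-n_i\varphi(n_i)\big)=\mu\big(\chi_i^+z_i\varphi(n_i+1)\big).
\end{equation}

\begin{lemma}\label{lem:bulk}
There is a constant $R_0\ge2$ such that $\mu(\sigma_i^2)\le1/4$ whenever $\dd(i,\La^c)\ge R_0$.
\end{lemma}

\begin{proof}
Take $\varphi(n)=n-\rho_iv$ in \eqref{GNZ1}. As $n_i^-\le\rho_iv\le n_i^+$, removing the indicators lowers the left side and raises the right side. Hence
\[
\mu\big((n_i-z_i)(n_i-\rho_iv)\big)\le\mu(z_i)\le Cv .
\]
By \eqref{H1}, $n_i-z_i=\rho_i\zeta v\,[(\sA\sigma)_i+o(1)+O(\one_{\dd(i,\La^c)\le1})]$. Since $\zeta^2v\to\infty$,
\begin{equation}\label{varineq}
\mu\big(\sigma_i(\sA\sigma)_i\big)\le o(1)+C\one_{\dd(i,\La^c)\le1}.
\end{equation}
Fix $j$ and put $\theta_i=e^{-c_1\dd(i,j)}$. We have $\|\theta\sA\theta^{-1}-\sA\|\le Cc_1$. If $c_1$ is a small constant, Lemma \ref{lem:op}(a) therefore gives $\sum_i\theta_i^2\sigma_i(\sA\sigma)_i\ge c\sum_i\theta_i^2\sigma_i^2$. We multiply \eqref{varineq} by $\delta^d\theta_i^2$ and sum over $i$:
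\[
\mu\big((\sV\sigma)_j^2\big)\le C\delta^d\sum_i\theta_i^2\mu(\sigma_i^2)\le o(1)+Ce^{-c_1\dd(j,\La^c)} .
\]
Finally, if $\dd(j,\La^c)>1$, \eqref{varineq} gives $\mu(\sigma_j^2)\le C\mu(|(\sV\sigma)_j|)+o(1)$.
\end{proof}

\subsection{The local susceptibility}

If $y\notin B$ and $\chi_y^+=1$, adding a particle at $y$ multiplies the measure $\mu_B$ by $b_y/\mu_B(b_y)$. Therefore
\begin{equation}\label{tilt}
\nabla_y\mu_B(f)=\frac{\mu_B(b_y\nabla_yf)+\chi_y^+\Cov_B(f,b_y)}{\mu_B(b_y)} .
\end{equation}
By \eqref{Db} we can write
\begin{equation}\label{btilde}
b_y=-\rho_y\sum_{j\in B}\sV_{yj}\phi_j+\tilde b_y,\qquad|\nabla_x\tilde b_y|\le o(1)k_{xy}\quad\text{for }x\in B .
\end{equation}
We define the local susceptibility $\Sigma_i=v\Var_i(\phi_i)$, a function of the particles outside $i$.

\begin{lemma}\label{lem:sus}
We have $\Sigma_i\le\rho_i+o(1)$ and $\Var(\Sigma_i)=o(1)$. If $\dd(i,\La^c)\ge R_0$, then $\mu(\Sigma_i)=\rho_i+o(1)$.
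\end{lemma}

\begin{proof}
The first bound is the single site case of Theorem \ref{thm:P}. Let $\xi=v^{-1/2}(n_i-\mu_i(n_i))$, so that $\Sigma_i=\mu_i(\xi^2)$. For $y\notin i$ with $\chi_y^+=1$,
\[
\nabla_y\Sigma_i=\frac{\Cov_i(\xi^2,b_y)}{\mu_i(b_y)}-\Big(\frac{\Cov_i(\xi,b_y)}{\mu_i(b_y)}\Big)^2 .
\]
By Theorem \ref{thm:P} and \eqref{Db}, $\Var_i(b_y)\le Cvk_{yi}^2$. With \eqref{moments} this gives $|\nabla_y\Sigma_i|\le Cv^{1/2}k_{yi}$. Hence $\Var(\Sigma_i)\le Cv\ga^d=C\delta^d$.

For the last claim let $O=\{n_i\in\{n_i^-,n_i^+\}\}$. We use \eqref{GNZ1} for $\mu_i$ with $\varphi=\xi$ and divide by $v^{1/2}$:
\[
\big|\Sigma_i-v^{-1}\mu_i(z_i)-v^{-1/2}\mu_i(z_i\xi)\big|\le Cv^{1/2}\mu_i\big((|\xi|+1)\one_O\big).
\]
Here $v^{-1}z_i=\rho_i+o(1)$. Also $\Var_i(z_i)\le Cv\delta^{2d}$, so $v^{-1/2}\mu_i(z_i\xi)=o(1)$. By Lemma \ref{lem:bulk}, $|n_i-\mu(n_i)|\ge\zeta v/3$ on $O$, and \eqref{moments} gives $\mu(O)\le C(\zeta^2v)^{-2}$. The expectation of the right side is thus at most $C(\zeta^4v)^{-1/2}=o(1)$.
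\end{proof}

\subsection{The linear equation}

We define a diagonal matrix $\sD$ by
\[
\sD_i=\begin{cases}\rho_i&\text{if }\dd(i,\La^c)\ge R_0,\\ \min\{\mu(\Sigma_i),\rho_i\}&\text{at the other sites of }\La,\\0&\text{outside }\La.\end{cases}
\]
Then $0\le\sD\le\rho$, and $\mu((\Sigma_i-\sD_i)^2)=o(1)$ for $i\in\La$ by Lemma \ref{lem:sus}. An active constraint has thus no other effect than lowering $\sD$ near the boundary. We put
\[
\sK=(1+\sD\sV)^{-1},\qquad\Theta_i=\mu_i(\phi_i)+\sD_i(\sV\phi)_i .
\]
The operator $\sK$ is bounded by Lemma \ref{lem:op}, and it preserves the functions supported in $\La$.

\begin{prop}\label{prop:lin}
We have $\mu((\nabla_x\Theta_i)^2)^{1/2}\le o(1)k_{xi}$. For bounded $f$, the vectors $\mathsf u_i=\Cov(f,\phi_i)$ and $\sfs_i=\mu(\Cov_i(f,\phi_i))$ satisfy
\begin{equation}\label{lin}
(1+\sD\sV)\mathsf u=\sfs+\Cov(f,\Theta_\cdot),\qquad\|\Cov(f,\Theta_\cdot)\|\le o(1)\Var(f)^{1/2},
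\end{equation}
and
\begin{equation}\label{source}
v\,\sfs_i^2\le C\cE_i(f),\qquad\|\sK\sfs\|\le C\Var(f)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
If $x\in i$ then $\nabla_x\Theta_i=0$, because $W_{ii}=0$. If $x\notin i$ we use \eqref{tilt} and \eqref{btilde} with $B=\{i\}$. Since $\Var_i(\phi_i)\le C/v$ and $\Var_i(\tilde b_x)\le o(1)vk_{xi}^2$, we get
\[
\nabla_x\Theta_i=\chi_x^+\big[W_{xi}(\sD_i-\Sigma_i)+o(1)k_{xi}\big].
\]
This proves the first claim. The identity in \eqref{lin} is the decomposition
\[
\Cov(f,\phi_i)=\mu(\Cov_i(f,\phi_i))+\Cov(f,\mu_i(\phi_i)),
\]
and the bound in \eqref{lin} follows from \eqref{dual}. The first bound in \eqref{source} follows from the Cauchy--Schwarz inequality and Theorem \ref{thm:P} on the site $i$. The second follows from \eqref{lin} and \eqref{dual}.
\end{proof}

We now apply this to $\mu_B$, for $B\subset\La$. We denote by $\sK^B$ and $\sfs^B(f)$ the corresponding operator and source. Both depend on the particles outside $B$.

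\begin{prop}\label{prop:grad}
For $y\in\La\setminus B$,
\begin{equation}\label{grad}
\nabla_y\mu_B(f)=\frac{\mu_B(b_y\nabla_yf)}{\mu_B(b_y)}-\chi_y^+\big(\sV\sK^B\sfs^B(f)\big)_y+\mathsf e_y,
\end{equation}
where $\|e^{M\dd(\cdot,B)}\mathsf e\|\le o(1)\Var_B(f)^{1/2}$. In particular $\cE(\mu_B(f))\le C\cE(f)$.
\end{prop}

\begin{proof}
By \eqref{btilde},
\[
\Cov_B(f,b_y)=-\rho_y(\sV\mathsf u)_y+\Cov_B(f,\tilde b_y),\qquad\mathsf u_j=\one_{j\in B}\Cov_B(f,\phi_j).
\]
For $x\in B$, the gradient $\nabla_x$ of $e^{M\dd(y,B)}\tilde b_y$ is bounded by $o(1)\ga^de^{-\dd(x,y)}$. By \eqref{dual} the last covariance can therefore be included in $\mathsf e$. By \eqref{lin} and \eqref{dual},
\[
\|\mathsf u-\sK^B\sfs^B(f)\|\le o(1)\Var_B(f)^{1/2},\qquad\|\mathsf u\|\le C\Var_B(f)^{1/2}.
\]
Since $\sV$ has range $1$ and $\rho_y/\mu_B(b_y)=1+o(1)$, \eqref{tilt} gives \eqref{grad}. The last assertion follows from \eqref{source} and Theorem \ref{thm:P}.
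\end{proof}

\section{Exponential decay}\label{sec:decay}

Fix a non empty $\Delta\subset\La$. We write $u^*=\dd(\Delta,\La^c)$ and, for $u\ge0$,
\[
B_u=\{i\in\La:\dd(i,\Delta)\le u\},\qquad\cN_u(f)^2=\sum_{i\in\La}e^{2M(\dd(i,\Delta)-u)_+}\cE_i(f).
\]
Let $R\ge0$, $B=B_{u+R}$ and $X=\{i\in B:\dd(i,\La\setminus B)\le1\}$. Proposition \ref{prop:grad} gives
\begin{equation}\label{step}
\begin{aligned}
\cN_{u+R}(\mu_B(f))\le{}&Ce^{-MR}\,\cN_u^{\,\rm out}(f)+C\,\mu\big(\|\one_X\sK^B\sfs^B(f)\|^2\big)^{1/2}\\
&+o(1)\,\mu(\Var_B(f))^{1/2}.
\end{aligned}
\end{equation}
Here $\cN_u^{\,\rm out}$ is defined as $\cN_u$ with the sum restricted to $i\notin B$. The constants do not depend on $u$ or $R$.

\begin{thm}\label{thm:decay}
Let $0<\ka_0<m_0$, $\ka_0\le\ka<m$, and
\[
\psi(u)=\ka\min(u,u^*)+\ka_0(u-u^*)_+ .
\]
If $f$ and $g$ are bounded and $f$ depends only on $q\cap\Delta$, then
\begin{align}
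\Var(\mu_{B_u}(f))&\le Ce^{-2\psi(u)}\Var(f),\label{vardecay}\\
|\Cov(f,g)|&\le C\Var(f)^{1/2}\Big(\sum_ie^{-2\psi(\dd(i,\Delta))}\cE_i(g)\Big)^{1/2}.\label{covdecay}
\end{align}
\end{thm}

\begin{proof}
Choose $\ka'\in(\ka,m)$, $\ka_0'\in(\ka_0,m_0)$ and $M$ larger than both. We first estimate \eqref{step} for an arbitrary bounded function $h$. Split $\sfs^B(h)$ into its restrictions $\sfs^{(0)}$ to $B_u$ and $\sfs^{(n)}$ to $B_{u+n}\setminus B_{u+n-1}$, $n\ge1$. By \eqref{source},
\[
\mu(\|\sfs^{(n)}\|^2)^{1/2}\le Ce^{-Mn}\cN_u(h).
\]
By Lemma \ref{lem:op}(b), $\|\one_X\sK^B\sfs^{(n)}\|\le Ce^{-\ka_0'(R-n)}\|\sfs^{(n)}\|$.

If $u+R<u^*$, the sites where the matrix $\sD$ of $\mu_B$ differs from $\rho$ are all at distance at least $u+R-R_0$ from $\Delta$. Lemma \ref{lem:op}(c) then allows us to replace $\ka_0'$ by $\ka'$. Summing over $n$, we obtain
\begin{equation}\label{contraction}
\cN_{u+R}(\mu_{B_{u+R}}(h))\le\cN_u(h)\times\begin{cases}Ce^{-\ka'R}+o(1)&\text{if }u+R<u^*,\\Ce^{-\ka_0'R}+o(1)&\text{in any case.}\end{cases}
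\end{equation}
We fix $R$ large and then take $\ga$ small, so that these factors are at most $e^{-\ka R}$ and $e^{-\ka_0R}$.

Next apply \eqref{step} to $f$ with $B=B_0$. The first term vanishes, and \eqref{source} gives $\cN_0(\mu_{B_0}(f))\le C\Var(f)^{1/2}$. Iterating \eqref{contraction} and using Theorem \ref{thm:P} proves \eqref{vardecay} for $u\in R\mathbb N$. The general case follows because the left side is non increasing in $u$.

For \eqref{covdecay} put $f_{-1}=f$ and $f_n=\mu_{B_n}(f)$ for integers $n\ge0$. Since $B_n=\La$ eventually,
\[
\Cov(f,g)=\sum_{n\ge0}\mu\big(\Cov_{B_n}(f_{n-1},g)\big).
\]
By Theorem \ref{thm:P} for $\mu_{B_n}$, the $n$th term is at most $C\Var(f_{n-1})^{1/2}(\sum_{i\in B_n}\cE_i(g))^{1/2}$ in absolute value. By \eqref{vardecay} with slightly larger rates, $\Var(f_{n-1})^{1/2}\le Ce^{-cn-\psi(n)}\Var(f)^{1/2}$. The sum over $n$ gives \eqref{covdecay}.
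\end{proof}

\begin{coro}\label{cor:comp}
Let $\cH'$ and $\cH''$ be near mean field in $\La$, with measures $\mu'$ and $\mu''$. Suppose that $|D_x(\cH'-\cH'')|\le h_x$ on $\cX_\La$, for a function of sites $h$. If $|f|\le1$ and $f$ depends only on $q\cap\Delta$, then
\[
|\mu'(f)-\mu''(f)|\le C\big\|e^{-\psi(\dd(\cdot,\Delta))}h\big\| .
\]
\end{coro}

\begin{proof}
The Hamiltonians $(1-\vartheta)\cH'+\vartheta\cH''$, $\vartheta\in[0,1]$, are near mean field. The derivative in $\vartheta$ of the expectation of $f$ is the covariance of $f$ and $\cH'-\cH''$, to which \eqref{covdecay} applies.
\end{proof}

\part{Polymers and the correlation length}

\section{Construction of the coupling}\label{sec:coupling}

\subsection{Summing over the polymers}

We use the following form of the Koteck\'y--Preiss theorem, see \cite[Section 5.3 and Theorem 5.4]{FV}. Consider finitely many polymers with weights $|w|\le\bar w$, and suppose that
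\[
\sum_{\Ga\text{ touching }\Ga_*}\bar w(\Ga)e^{N_\Ga}\le N_{\Ga_*}\quad\text{for every }\Ga_* .
\]
Then the logarithm of the partition function is $\sum_{n\ge1}\sum_{\Ga_1,\dots,\Ga_n}\varphi_n(\Ga_1,\dots,\Ga_n)\prod_jw(\Ga_j)$. The Ursell coefficients $\varphi_n$ vanish unless the union of the supports is connected, and for every $\Ga_1$
\[
\sum_{n\ge1}n\sum_{\Ga_2,\dots,\Ga_n}|\varphi_n(\Ga_1,\dots,\Ga_n)|\prod_{j\ge2}\bar w(\Ga_j)\le e^{N_{\Ga_1}} .
\]

\begin{lemma}\label{lem:ce}
There are functions $U_X$, indexed by the bounded connected unions of blocks and depending only on $q\cap\hat X$, such that for every bounded union of blocks $P$
\[
\log\sum_{\ssp(\und\Ga)\subset P}w(\und\Ga;q)=\sum_{X\subset P}U_X(q).
\]
For every $r\in\mathbb R^d$,
\begin{equation}\label{tails}
\sum_{X:\hat X\ni r}e^{(M+1)\ga\diam\hat X}\|U_X\|_\infty+\sum_{\Ga:\hat\Ga\ni r}e^{(M+1)\ga\diam\hat\Ga}e^{-\tau N_\Ga}\le e^{-\tau/4}.
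\end{equation}
\end{lemma}

\begin{proof}
The number of polymers with $N_\Ga=n$ which contain a given block is at most $C^n(S+2)^{n(\ell_+/\ell_-)^d}$. By \eqref{scales} this is at most $e^{\tau n/8}$. Hence the hypothesis above holds with $\bar w(\Ga)=e^{-\tau N_\Ga/2}$.

Let $U_X$ be the sum of the terms in the expansion whose supports have union $X$. Since $w\le\bar w^2$, for every block $Q$
\[
\sum_{X\supset Q}e^{\tau N_X/2}\|U_X\|_\infty\le\sum_{\Ga:\ssp(\Ga)\supset Q}\bar w(\Ga)e^{N_\Ga}\le1 .
\]
As $\ga\diam\hat X\le C\ga\ell_+N_X=o(1)\tau N_X$, \eqref{tails} follows.
\end{proof}

\begin{lemma}\label{lem:class}
The particle marginal of $G_{\La,P}(\cdot|\bar q)$ has Hamiltonian
\[
\cH(q)=\beta H_{\La,t}(q|\bar q)-\sum_{X\subset P}U_X(q+\bar q).
\]
It is near mean field, with $\eps_\ga$ a positive power of $\ga$.
\end{lemma}

\begin{proof}
By \eqref{tails}, the polymers contribute at most $2e^{-\tau/4}$ to $D_x\cH$ and at most $4e^{-\tau/4}e^{-(M+1)\dd(x,y)}$ to $D_xD_y\cH$. The pair interaction $\beta tV_\ga(r-r')\one_{s\ne s'}$ between $x=(r,s)$ and $y=(r',s')$ differs from $W_{xy}$ by at most $C\ga^d\delta\,\one_{\dd(x,y)\le2}$. This proves \eqref{H2}.

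By \eqref{mfeq}, and since $\sum_j\sV_{xj}\rho_j=\beta t\sum_{s'\ne s}\rho_{s'}+O(\delta)$,
\[
\log(b_x/\rho_x)=-\sum_j\sV_{xj}\big(v^{-1}n_j(q+\bar q)-\rho_j\big)+O(\delta+\ga^{1/2}+e^{-\tau/4}).
\]
The sites $j\notin\La$ contribute at most $\zeta\sum_{j\notin\La}\sV_{xj}$. Thus \eqref{H1} follows from \eqref{scales}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We prove (i) more generally with $G''=G_{\La',P}(\cdot|\bar q'')$ as the second measure, for any $P\supset\La^\circ$. Let $G'=G_\La(\cdot|\bar q')$. A maximal coupling of the two views extends to a coupling of the two measures. It thus suffices to bound $|G'(F)-G''(F)|$ for functions $0\le F\le1$ of the view from $\Delta$.

Put $u=\ga\dist(\Delta,\La^c)$ in case (i) and $u=\ga\dist(\Delta,Y)$ in case (ii). Since $\zeta|\Delta|^{1/2}\ge1$, we may assume that $u$ exceeds any given constant. Choose $\ka'<m$, $\ka_0'<m_0$ and $\eps\in(0,1/2)$ with $(1-\eps)\ka'>\ka$ and $(1-\eps)\ka_0'>\ka_0$. Take $M$ with $M\eps\ge6(\ka'+\ka_0'+1)$.

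\smallskip\noindent\emph{Removing the polymers from the observable.} Let $\Delta_h$ be the union of the cubes of $\mathcal D^{(\ga^{-1})}$ at distance at most $h/\ga$ from $\Delta$. Given $q$, consider the polymer gas in a set $P$. The family of polymers touching $\Delta$ equals $\und\Ga$ with probability
\begin{equation}\label{viewlaw}
w(\und\Ga;q)\exp\Big\{-\sum_{X\subset P:\ X\text{ touches }\Delta\cup\ssp(\und\Ga)}U_X(q)\Big\}.
\end{equation}
Let $f(q)$ be the expectation of $F$ in the gas where only the polymers with $\hat\Ga\subset\Delta_{\eps u}\cap\La$ are allowed. Then $0\le f\le1$, and $f$ depends only on $q\cap\Delta_{\eps u}\cap\La$. In both cases (i) and (ii), and for both measures, this gas is obtained from the original one by discarding the polymers with $\hat\Ga\not\subset\Delta_{\eps u}$. Put
\[
\eta=\ga^d|\Delta_{\eps u}|\,e^{-\tau/4}e^{-M\eps u/3}.
\]

In either gas a polymer is present with probability at most its weight. By \eqref{tails}, except with probability $\eta$, all the polymers touching $\Delta$ have $\hat\Ga\subset\Delta_{\eps u/2}$. For such families, the exponents in \eqref{viewlaw} for the two gases differ only by terms where $X$ touches $\Delta_{\eps u/2}$ and $\hat X\not\subset\Delta_{\eps u}$. By \eqref{tails} these terms add up to at most $\eta$.

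The conditional expectation of $F$ given $q$ therefore differs from $f(q)$ by at most
\[
C\min(1,\eta)\le C\eta^{1/2}\le C\zeta|\Delta|^{1/2}e^{-(\ka+\ka_0)u},
\]
where we used $|\Delta_{\eps u}|\le C(1+u)^d|\Delta|$. It remains to bound $|G'(f)-G''(f)|$.

\smallskip\noindent\emph{Case (i).} Here $\Delta_{\eps u}\subset\La$. Condition the particle marginal of $G''$ on the particles outside $\La$. We then have two near mean field Hamiltonians $\cH'$, $\cH''$ in $\La$, and
\[
|D_x(\cH'-\cH'')|\le C\zeta e^{-M\dd(x,\La^c)} .
\]
For $\dd(x,\La^c)\le2$ this follows from \eqref{H1}. For the other $x$, only terms $U_X$ with $x\in\hat X\not\subset\La$ contribute, and \eqref{tails} applies.

We use Corollary \ref{cor:comp} with the set $\Delta_{\eps u}$, the rate $\ka'$ and a small second rate $c$. Now $u^*=\dd(\Delta_{\eps u},\La^c)$ lies between $(1-\eps)u-C$ and $u+C$, and for all $i\in\La$
\[
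\psi(\dd(i,\Delta_{\eps u}))+M\dd(i,\La^c)\ge\ka'u^*+c\,(\dd(i,\Delta_{\eps u})-u^*)_+ .
\]
Therefore
\[
|G'(f)-G''(f)|\le C\zeta|\Delta|^{1/2}(1+u)^de^{-\ka'(1-\eps)u}\le C\zeta|\Delta|^{1/2}e^{-\ka u}.
\]

\smallskip\noindent\emph{Case (ii).} The polymer terms of $\cH'$ and $\cH''$ coincide, because $\hat X\subset\La$ when $X\subset\La^\circ$. Hence $D_x(\cH'-\cH'')$ is bounded by $C\zeta$ and vanishes unless $x$ is within distance $\ga^{-1}$ of $Y$. Corollary \ref{cor:comp}, with the set $\Delta_{\eps u}\cap\La$ and both rates equal to $\ka_0'$, gives the bound $C\zeta|\Delta|^{1/2}(1+u)^de^{-\ka_0'(1-\eps)u}$. This proves (ii).

\smallskip\noindent\emph{DLR measures.} By (i), along increasing cubes the law of each view converges in total variation. The limits are consistent and define a probability. The finite volume measures satisfy the bound on the presence of polymers. They also satisfy the DLR equation in any fixed region once the cube is large, and the DLR kernel maps bounded functions of a view to bounded functions of a larger view. Both properties pass to the limit, which is therefore a DLR measure.

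Conversely, take any DLR measure and a large cube $\La_1\supset\La$. Let $Z$ be the union of $\La_1^c$ and of the supports of the polymers touching $\La_1^c$. Condition on these polymers and on the particles in $\hat Z$. The rest of the configuration then has a law $G_{\La',P}$ with $\La'=P=\hat Z^c$. By \eqref{tails}, the probability that $\hat Z$ meets $\hat\La$ vanishes as $\La_1\uparrow\mathbb R^d$. Thus \eqref{new} holds with the DLR measure as second measure. Letting $\La\uparrow\mathbb R^d$ gives uniqueness.

The uniformity in $t$ follows from that in Lemma \ref{lem:op}. \qed

\section{The correlation length}

\subsection{Contraction at twice the mass}

Let $\mu$ be the particle marginal of $G_\La(\cdot|\bar q)$ for a large cube $\La$. We use the notation of Section \ref{sec:decay} with $\Delta=\{i_0\}$, a single site. The next lemma shows that the contraction rate doubles once the linear part of a function has been removed.

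\begin{lemma}\label{lem:double}
Let $0<\ka<2m$. If $M$ is large, there is $R$ such that the following holds whenever $u+R+R_0<u^*$. For every bounded $f$ there is $l=\sum_{i\in B_{u+R}}\mathsf c_in_i$ such that
\[
\|\mathsf c\|\le C\cN_u(f),\qquad\cN_{u+R}\big(\mu_{B_{u+R}}(f-l)\big)\le e^{-\ka R}\cN_u(f).
\]
\end{lemma}

\begin{proof}
Choose $\ka'<m$ and $\eps\in(0,1)$ with $2\ka'(1-\eps)>\ka$, and take $M\ge2\ka'/\eps$. Put $B=B_{u+R}$, $A=B_{u+\eps R}$ and $f^A=\mu_{\La\setminus A}(f)$. By Proposition \ref{prop:grad} and Theorem \ref{thm:P},
\begin{equation}\label{loc}
\cE(f^A)\le C\cE(f),\qquad\Var(f-f^A)\le Ce^{-2M\eps R}\cN_u(f)^2 .
\end{equation}

Let $\Cov_i^0$ and $\Var_i^0$ refer to the conditional law of the site $i$ in the absence of polymers. This law depends only on the sites within distance $2$ of $i$. By \eqref{tails}, its density with respect to $\mu_i$ is $1+o(1)$. Writing covariances as double integrals, we find for any $g$
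\begin{equation}\label{cov0}
|\Cov_i(g,\phi_i)-\Cov_i^0(g,\phi_i)|\le o(1)\,v^{-1/2}\Var_i(g)^{1/2}.
\end{equation}
We set $\mathsf c_i=0$ outside $A$ and
\[
\mathsf c_i=\frac{\mu(\Cov_i^0(f^A,\phi_i))}{\mu(v\Var_i^0(\phi_i))}\qquad(i\in A).
\]
The denominator is $\rho_i+o(1)$ by Lemma \ref{lem:sus}. Hence $\|\mathsf c\|^2\le C\cE(f)$, and $g=f^A-l$ satisfies $\cE(g)\le C\cE(f)$.

For $i\in A$, the function $h_i=\Cov_i^0(g,\phi_i)$ has mean zero by the choice of $\mathsf c_i$. It depends only on $q\cap B_{u+\eps R+2}$, and $v\mu(h_i^2)\le C\cE_i(g)$. By \eqref{vardecay},
\[
\mu\big(\mu_B(h_i)^2\big)\le Ce^{-2\ka'(1-\eps)R}\mu(h_i^2).
\]
The vector $\sfs^B(g)$ is supported in $A$. With \eqref{cov0} we get
\[
\mu\big(\|\sfs^B(g)\|^2\big)^{1/2}\le\big(Ce^{-\ka'(1-\eps)R}+o(1)\big)\cE(f)^{1/2}.
\]
A second factor comes from Lemma \ref{lem:op}(c), which gives $\|\one_X\sK^B\one_A\|\le Ce^{-\ka'(1-\eps)R}$.

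We now apply \eqref{step} to $f-l=g+(f-f^A)$. By \eqref{source} and \eqref{loc}, the source $\sfs^B(f-f^A)$ contributes at most $Ce^{-M\eps R}\cN_u(f)$. Altogether
\[
\cN_{u+R}(\mu_B(f-l))\le\big(Ce^{-2\ka'(1-\eps)R}+o(1)\big)\cN_u(f),
\]
with $C$ independent of $R$. It remains to choose $R$ large and then $\ga$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:OZ}}

Take $\ka<\ka'<2m$ and the step $R$ given by Lemma \ref{lem:double} for $\ka'$. Start from $f_0=\Theta_{i_0}$, for which $\cN_0(f_0)\le o(1)\ga^{d/2}$ by Proposition \ref{prop:lin}. As long as Lemma \ref{lem:double} applies with $u=nR$, let $l_n=\sum_i\mathsf c_i^{(n)}n_i$ be the linear function it assigns to $f_n$, and put
\[
f_{n+1}=\mu_{B_{(n+1)R}}(f_n-l_n),\qquad g_n=f_n-l_n-f_{n+1}.
\]
After $N$ steps, $\Theta_{i_0}=\sum_{n<N}(l_n+g_n)+f_N$, and
\[
\|\mathsf c^{(n)}\|+\Var(g_n)^{1/2}+\Var(f_n)^{1/2}\le o(1)\,\ga^{d/2}e^{-\ka'nR}.
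\]
Both $\mathsf c_j^{(n)}$ and $\Cov(g_n,\phi_j)$ vanish for $j\notin B_{(n+1)R}$, a set of measure at most $C\ga^{-d}(n+1)^d$. Define
\[
\mathsf a_{i_0j}=v\sum_{n<N}\mathsf c_j^{(n)},\qquad\mathsf p_{i_0j}=(\mu(\Sigma_{i_0})-\rho_{i_0})\one_{j=i_0}+v\sum_{n<N}\Cov(g_n,\phi_j).
\]
By the Cauchy--Schwarz inequality, \eqref{dual} and Lemma \ref{lem:sus},
\[
\sum_je^{\ka\dd(i_0,j)}\big(|\mathsf a_{i_0j}|+|\mathsf p_{i_0j}|\big)=o(1).
\]

Let $\sG^\La_{ij}=v\Cov(\phi_i,\phi_j)$, computed with $\mu$. Equation \eqref{lin} with $f=v\phi_j$ reads, at the site $i_0$,
\[
\big((1+\rho\sV-\mathsf a)\sG^\La\big)_{i_0j}=(\rho+\mathsf p)_{i_0j}+v\Cov(f_N,\phi_j).
\]
Let $\La\uparrow\mathbb R^d$ at fixed $\ga$, so that $N\to\infty$. The last term vanishes, and $\sG^\La\to\sG$ boundedly by Theorem \ref{thm:main}. The rows of $\mathsf a$ and $\mathsf p$ converge in $\ell^1$ along a subsequence. Doing this for every $i_0$, we obtain
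\[
(1+\rho\sV-\mathsf a)\,\sG=\rho+\mathsf p,\qquad\tn{\mathsf a}_\ka+\tn{\mathsf p}_\ka=o(1).
\]
Thus $\sT=(\rho+\mathsf p)^{-1}(1+\rho\sV-\mathsf a)$ satisfies $\sT\sG=1$ and $\tn{\sT-\sA}_\ka=o(1)$. By Lemma \ref{lem:op}(d), $\sT$ has an inverse with $\tn{\sT^{-1}}_0\le C$. This inverse is $\sG$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

In the infinite volume limit, \eqref{covdecay} gives $\liminf m_\ga\ge m$. For the converse, take $m<\ka_1<\ka_2<\ka_3<2m$ and suppose that $m_\ga>\ka_2$ along a sequence $\ga\to0$. Then $\tn{\sG}_{\ka_2}$ is finite, though we have no bound on its size. Let $\sT=\sG^{-1}$, and let $\sG^0$, $\sT^0$ be the corresponding matrices for $w\equiv0$.

\smallskip\noindent\emph{A pole in the absence of polymers.} By uniqueness, $\sG^0$ and $\sT^0$ are invariant under translations by $\ell_-\mathbb Z^d$. Consider the $S\times S$ symbol
\[
\hat\sT^0(z)(s,s')=\sum_{j:\,s_j=s'}\sT^0_{ij}\,e^{i\ga z\cdot(r_j-r_i)},\qquad s_i=s .
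\]
By Theorem \ref{thm:OZ} it converges to $\rho^{-1/2}(1+t\hat V(z)\mathsf E)\rho^{-1/2}$, locally uniformly in the tube $|\im z|<\ka_3$. The determinant of the limit is not identically zero and has a zero with $|\im z|<\ka_1$. By Hurwitz's theorem, for small $\ga$ there is $z_\ga$ with $|\im z_\ga|<\ka_1$ such that $\hat\sT^0(z_\ga)$ is singular.

\smallskip\noindent\emph{The effect of the polymers.} By \eqref{tails}, Corollary \ref{cor:comp} applies to the measures with and without polymers, with $h=2e^{-\tau/4}$. Together with \eqref{covdecay} this gives
\[
|\sG_{ij}-\sG^0_{ij}|\le\ga^{-C}\min\{e^{-\tau/4},e^{-c\,\dd(i,j)}\},\qquad\text{hence}\quad\tn{\sG-\sG^0}_0\le e^{-\tau/9}.
\]
Since $\sT-\sT^0=\sT(\sG^0-\sG)\sT^0$, we have $\tn{\sT-\sT^0}_0\le Ce^{-\tau/9}$. Also $\tn{\sT-\sT^0}_{\ka_3}\le C$ by Theorem \ref{thm:OZ}. H\"older's inequality then yields
\begin{equation}\label{close}
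\tn{\sT-\sT^0}_{\ka_2}\le e^{-c\tau}.
\end{equation}

\smallskip\noindent\emph{The pole persists.} Let $N=S(\ell_+/\ell_-)^d$ be the number of sites in a block. To an $\ell_+\mathbb Z^d$-periodic matrix $\mathsf B$ we associate the $N\times N$ matrix
\[
\mathsf B(z)_{ij}=\sum_{j'\equiv j}\mathsf B_{ij'}\,e^{i\ga z\cdot(r_{j'}-r_i)},
\]
the sum being over the translates $j'$ of $j$ by $\ell_+\mathbb Z^d$. This map is multiplicative, and the absolute row sums of $\mathsf B(z)$ are at most $\tn{\mathsf B}_{|\im z|}$.

The function $\mathcal F(z)=\det\sT(z)$ is analytic in the tube $|\im z|<\ka_2$, where $|\mathcal F|\le C_1^N$ for a constant $C_1>1$. It has no zeros there, because $\sT(z)\sG(z)=1$. For real $z$ we have $|\mathcal F(z)|\ge C^{-N}$, since $\tn{\sG}_0\le C$. The function
\[
\varsigma\mapsto N\log C_1-\log|\mathcal F(\re z_\ga+\varsigma\im z_\ga)|
\]
is therefore non negative and harmonic in the disc $|\varsigma|<\ka_2/\ka_1$, and it is at most $CN$ at the origin. Harnack's inequality at $\varsigma=i$ gives
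\begin{equation}\label{harnack}
|\mathcal F(z_\ga)|\ge e^{-CN}.
\end{equation}

On the other hand, a null vector of $\hat\sT^0(z_\ga)$ provides a null vector $\mathsf u$ of $\sT^0(z_\ga)$. Normalize it so that $\max_i|\mathsf u_i|=\mathsf u_j=1$ for some $j$. Replacing the $j$th column of $\sT(z_\ga)$ by $\sT(z_\ga)\mathsf u$ does not change the determinant. By \eqref{close}, the entries of the new column are at most $e^{-c\tau}$. Hence $|\mathcal F(z_\ga)|\le C^Ne^{-c\tau}$. Since $N/\tau\to0$ by \eqref{scales}, this contradicts \eqref{harnack}. As $\ka_2$ can be taken arbitrarily close to $m$, we conclude that $m_\ga\to m$.

Finally suppose that $w\equiv0$ and that \eqref{new} holds for some $\ka$, with a constant depending on $\ga$. Take for $\Delta$ the block containing $i$, and for $\La$ the union of the blocks which lie within distance $|r_i-r_j|-C\ell_+$ of $r_i$. Conditioning on the particles outside $\La$ gives $|\sG_{ij}|\le C_\ga e^{-\ka\dd(i,j)}$. Thus $m_\ga\ge\ka$, which is impossible for $\ka>m$ and $\ga$ small. \qed

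\part{Appendix}
\appendix

\section{Estimates on the linearized operator}

The matrices $\sV$ and $\sA$ of \eqref{matrices} act on square summable functions of all the sites.

\begin{lemma}\label{lem:op}
Let $0<\ka_0<m_0$ and $0<\ka<m$. Let $\sD$ be any diagonal matrix with $0\le\sD\le\rho$, and let $Z=\{i:\sD_i\ne\rho_i\}$. For $\ga$ small and all sets of sites $X,Y$:
\begin{itemize}
\item[(a)] $\sA\ge c_*\rho^{-1}$ for a constant $c_*>0$;
\item[(b)] $\sK=(1+\sD\sV)^{-1}$ exists and $\|\one_X\sK\one_Y\|\le Ce^{-\ka_0\dd(X,Y)}$;
\item[(c)] $\|\one_X\sK\one_Y\|\le Ce^{-\ka\dd(X\cup Z,Y)}$;
\item[(d)] $\tn{\sA^{-1}}_0\le C$.
\end{itemize}
The constants are uniform for $t$ in any compact set on which $\ka_0<m_0$ and $\ka<m$.
\end{lemma}

\begin{proof}
For $\eta\in\mathbb R^d$ let $(\sV_\eta)_{ij}=e^{\ga\eta\cdot(r_i-r_j)}\sV_{ij}$. The operator $\rho^{1/2}\sV_\eta\rho^{1/2}$ is a convolution with symbol $t\hat V_\delta(p+i\eta)\mathsf E$, where $p\in[-\pi/\delta,\pi/\delta]^d$ and, by Poisson summation,
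\[
\hat V_\delta(z)=\sum_{n\in\mathbb Z^d}\hat V(z+2\pi n/\delta).
\]
Since $V$ is smooth, $\hat V(p+i\eta)$ decays rapidly in $p$, uniformly for bounded $\eta$. Hence $\hat V_\delta-\hat V\to0$ uniformly on the range considered. This decay also makes the strict inequalities implied by \eqref{mass} uniform in $p$, and in $t$ on compact sets.

Let $\ka_0<\ka_0'<m_0$. For $|\eta|\le\ka_0'$, the symmetric part of $1+\rho^{1/2}\sV_\eta\rho^{1/2}$ is bounded below by some $c_*\in(0,1)$. The case $\eta=0$ is (a). Since $\sD^{1/2}\rho^{-1/2}$ is a contraction, the same bound holds for $1+\sD^{1/2}\sV_\eta\sD^{1/2}$. Therefore
\[
(1+\sD\sV_\eta)^{-1}=1-\sD^{1/2}\big(1+\sD^{1/2}\sV_\eta\sD^{1/2}\big)^{-1}\sD^{1/2}\sV_\eta
\]
has norm at most $C$.

Adding an imaginary part to $\eta$ is a unitary conjugation. By analytic continuation from imaginary $\eta$, the entries of this inverse are $e^{\ga\eta\cdot(r_i-r_j)}\sK_{ij}$. Optimizing in $\eta$, we get $\|\one_Q\sK\one_{Q'}\|\le Ce^{-\ka_0'\dd(Q,Q')}$ for all cubes $Q,Q'\in\mathcal D^{(\ga^{-1})}$. Schur's test over these cubes gives (b).

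Let $\ka<\ka'<m$ and $\sK_0=(1+\rho\sV)^{-1}$. For $|\eta|\le\ka'$, the symbol $1+t\hat V_\delta(p+i\eta)\mathsf E$ has a uniformly bounded inverse. The same argument then gives $\|\one_X\sK_0\one_Y\|\le Ce^{-\ka\dd(X,Y)}$. Now (c) follows from the identity
\[
\sK=\sK_0+\sK(\rho-\sD)\sV\sK_0,
\]
because $\sK$ is bounded, $\rho-\sD$ is supported in $Z$, and $\sV$ has range $1$.

For (d) we write $\sA^{-1}=\sK_0\rho$ in the form
\[
\sA^{-1}=\rho-\rho\sV\rho+\rho\sV\sA^{-1}\sV\rho .
\]
The squares of the entries in a row of $\sV$ add up to at most $C\delta^d$. By (b), the entries of the last term are thus bounded by $C\delta^de^{-\ka_0\dd(i,j)}$, and their row sums by $C$.
\end{proof}

\end{document}
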